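\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Existence Proof for Semimartingales\\ with Continuous Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Criens' existence theorems for semimartingales whose path-dependent local characteristics are continuous and obey a Lyapunov-type or a linear growth condition. We approximate by step processes and exclude explosion by one elementary inequality. The existence theorem for bounded characteristics is not used, and two of the original hypotheses turn out to be unnecessary.
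\end{abstract}

\section{Introduction}

A basic question in stochastic analysis is whether a given drift, covariance and jump kernel belong to some process. For stochastic differential equations (SDEs), Skorokhod \cite{Sko} found that continuity and linear growth suffice. Since the work of Stroock and Varadhan \cite{SV}, such results are usually obtained by passing to a weak limit in a martingale problem. Jacod and Shiryaev \cite[Theorem IX.2.31]{JS} treated semimartingales with path-dependent characteristics which are continuous and uniformly bounded.

In the quasi-left continuous case, Criens \cite[Theorems 2.3 and 2.4]{C} showed that local bounds are enough if one of four growth conditions holds. His proof, which is the only one we know of, truncates the characteristics and solves the truncated problems by the theorem of Jacod and Shiryaev. It then applies their tightness and limit theorems for semimartingales \cite[Theorems VI.5.10 and IX.2.11]{JS}. Explosion is ruled out by a supermartingale argument and two Gronwall arguments, and general initial laws are reached by measurable selection.

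In this article we prove Criens' theorems without any of these tools. First, we keep all jumps larger than \(1/n\) and replace the drift, the diffusion and the small jumps by \(2^d\) atoms with asymptotically the same first two moments. This describes a step process, which can be built jump by jump for any initial law. Second, we note that all four growth conditions bound the generator, applied to a Lyapunov function, by the running maximum of that function. For step processes, such a bound prevents explosion simply because \(1+\log u\le u\). Finally, one approximate martingale identity for \(e^{i\langle\xi,X\rangle}\) both verifies Aldous' criterion and identifies the limit. The local uniform continuity property and the local big jump property assumed in \cite{C} are never needed.

The ingredients have precedents. Approximation by jump processes with bounded rates is classical for Markov processes \cite[Theorem 4.5.4]{EK}; it was used by Abi Jaber, Cuchiero, Larsson and Pulido \cite{ACLP} for Volterra equations and by Zhang \cite{Z} for SDEs. Very large jumps are set aside as in \cite{C}, which follows Liptser and Shiryaev \cite{LS}. Growth conditions with a running maximum are the subject of the stochastic Gronwall lemmas in \cite{RS,MS,Ge}. Our substitute for these lemmas, inequality \eqref{eq:path}, is a pathwise Doob inequality in the sense of Acciaio et al.\ \cite{ABPST}, and it can also be obtained by integrating an inequality of Gushchin \cite[Theorem 1]{Gu}. What we add is the combination of these devices into a direct proof.

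Section \ref{sec:main} contains the setting and the statements, and Section \ref{sec:proof} contains the proofs. Our terminology is that of \cite{JS}.

\section{Statement of the Main Results}\label{sec:main}

\subsection{The Setting}

We work on the space \(\Omega\) of c\`adl\`ag paths \(\R_+\to\R^d\) with the Skorokhod topology, its Borel \(\sigma\)-field \(\cF\), the coordinate process \(X\) and the filtration \(\cF_t\triangleq\bigcap_{s>t}\sigma(X_r,r\le s)\). The symbol \(\|\cdot\|\) stands for the Euclidean norm of a vector and for the trace of a non-negative definite matrix. With \(X_{0-}\triangleq X_0\), put
\[
X^*_t\triangleq\sup_{s\le t}\|X_{s-}\|,\qquad
\Theta_m\triangleq\{(t,\omega)\colon t\le m,\ X^*_t(\omega)\le m\},\quad m>0.
\]
The following data are given:
\begin{itemize}
\item a bounded continuous \(h\colon\R^d\to\R^d\) with \(h(x)=x\) near the origin;
\item a deterministic continuous increasing function \(A\) on \(\R_+\) with \(A_0=0\);
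\item a Borel probability measure \(\eta\) on \(\R^d\);
\item predictable processes \(b\) and \(c\), with values in \(\R^d\) and in the symmetric non-negative definite \(d\times d\) matrices, and a predictable kernel \(K\) into \(\R^d\) with \(K(\{0\})=0\).
\end{itemize}
A \emph{solution} is a probability measure on \((\Omega,\cF)\) under which \(X_0\) has law \(\eta\) and \(X\) is a semimartingale with local characteristics \((b,c,K;A)\). This means that its characteristics relative to \(h\) are \(\int_0^\cdot b_t\,dA_t\), \(\int_0^\cdot c_t\,dA_t\) and \(K_t(dx)\,dA_t\).

\subsection{Conditions for Existence}

We write \(C_2(\R^d)\) for the bounded continuous real functions which are zero near the origin. As in \cite{C} and \cite[p.~395]{JS}, \(C_1(\R^d)\subset C_2(\R^d)\) is a convergence determining subclass: for measures on \(\R^d\setminus\{0\}\) which are finite outside each neighborhood of the origin, convergence of the integrals of all \(g\in C_1(\R^d)\) implies the same for all \(g\in C_2(\R^d)\). Set \(\widetilde c\triangleq c+\int h(x)h(x)^\top K(dx)\).

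\begin{condition}\label{cond:basic}
\begin{enumerate}
\item[(i)] \emph{Local majoration:} The process \(\|b\|+\|c\|+\int(1\wedge\|x\|^2)K(dx)\) is bounded on every \(\Theta_m\).
\item[(ii)] \emph{Skorokhod continuity:} If \(H\) is one of the processes \(b\), \(\widetilde c\), \(\int g(x)K(dx)\) with \(g\in C_1(\R^d)\), and if \(\alpha\in\Omega\), then \(\omega\mapsto H_t(\omega)\) is continuous at \(\alpha\) for \(dA_t\)-a.a.\ \(t\).
\end{enumerate}
\end{condition}

Suppose that (i) holds. For \(f\in C^2(\R^d)\) bounded from below and \(a\in(0,\infty]\), define \(D_tf(x)\triangleq f(X_{t-}+x)-f(X_{t-})\) and
\begin{equation}\label{eq:L}
\cL_af\triangleq\langle\nabla f,b\rangle+\tfrac12\tr(c\,\nabla^2f)
+\int\big(Df(x)\1\{\|x\|\le a\}-\langle\nabla f,h(x)\rangle\big)K(dx).
\end{equation}
Here and below, derivatives are evaluated at \(X_-\). The integrand is bounded from below and is \(O(\|x\|^2)\) at the origin, so \(\cL_af\) is a predictable process with values in \((-\infty,\infty]\). We write \(\cL\triangleq\cL_\infty\). For \(a<\infty\) let
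\[
b^a\triangleq b-\int\big(h(x)-x\1\{\|x\|\le a\}\big)K(dx),\qquad
\widetilde c^{\,a}\triangleq c+\int_{\|x\|\le a}xx^\top K(dx).
\]
Then \eqref{eq:L} takes the form used in \cite{C}:
\begin{equation}\label{eq:La}
\cL_af=\langle\nabla f,b^a\rangle+\tfrac12\tr(c\,\nabla^2f)
+\int_{\|x\|\le a}\big(Df(x)-\langle\nabla f,x\rangle\big)K(dx).
\end{equation}

A \emph{Lyapunov function} is a strictly positive \(V\in C^2(\R^d)\) with \(V(x)\to\infty\) as \(\|x\|\to\infty\). We put \(V^*_t\triangleq\sup_{s\le t}V(X_{s-})\). A \emph{rate} is a locally \(dA\)-integrable Borel function \(\gamma\colon\R_+\to\R_+\). An inequality between processes holds \emph{a.e.}\ if, for every \(\omega\), it holds for \(dA_t\)-a.a.\ \(t\).

\begin{condition}\label{cond:Ly}
\emph{Lyapunov condition with running maximum:} For all \(T,\varepsilon>0\) there are \(a\in(0,\infty]\), a Lyapunov function \(V\) and a rate \(\gamma\) with
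\[
\sup_{\omega\in\Omega}\int_0^TK_t(\omega;\{\|x\|>a\})\,dA_t\le\varepsilon
\qquad\text{and}\qquad
\cL_aV\le\gamma V^*\ \text{ a.e.}
\]
\end{condition}

For \(a=\infty\) the first requirement is empty.

\begin{theorem}\label{theo:main}
Under Conditions \ref{cond:basic} and \ref{cond:Ly} a solution exists.
\end{theorem}

To state the theorems of Criens we need his \emph{big jump property}:
\begin{equation}\label{eq:big}
\lim_{a\to\infty}\ \sup_{t\le T}\ \sup_{\omega\in\Omega}K_t(\omega;\{\|x\|>a\})=0\quad\text{for all }T>0.
\end{equation}

\begin{theorem}\label{theo:C}
A solution exists if Condition \ref{cond:basic} and one of the following hold.
\begin{enumerate}
\item[\textup{(a)}] Property \eqref{eq:big} holds, and for each sufficiently large \(a<\infty\) there are a Lyapunov function \(V_a\) and a rate \(\gamma_a\) with \(\cL_aV_a\le\gamma_aV_a(X_-)\) a.e.
\item[\textup{(b)}] Property \eqref{eq:big} holds, and for each sufficiently large \(a<\infty\) there is a rate \(\gamma_a\) with \(\|b^a\|^2+\|\widetilde c^{\,a}\|\le\gamma_a(1+(X^*)^2)\) a.e.
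\item[\textup{(c)}] There are a Lyapunov function \(V\) and a rate \(\gamma\) with \(\cL V\le\gamma V(X_-)\) a.e.
\item[\textup{(d)}] With \(h'(x)\triangleq x-h(x)\), there is a rate \(\gamma\) such that a.e.
\begin{align*}
\|b\|^2+\|\widetilde c\|+\int\|h'(x)\|^2K(dx)&\le\gamma\,\big(1+(X^*)^2\big),\\
\int\|h'(x)\|K(dx)&\le\gamma\,\big(1+(X^*)^2\big)^{1/2}.
\end{align*}
\end{enumerate}
\end{theorem}

Cases (a) and (b) contain \cite[Theorem 2.3]{C}, and cases (c) and (d) contain \cite[Theorem 2.4]{C}. Both theorems in \cite{C} assume in addition local uniform continuity (Condition 1(iii) there), and the second also assumes a local big jump property (Condition 5 there).

\begin{remark}
Property \eqref{eq:big} is used only to get \(\sup_\omega\int_0^TK_t(\omega;\{\|x\|>a\})\,dA_t\to0\) as \(a\to\infty\). Hence the variant in \cite[Remark 2.1]{C} is covered as well. There, \(\sup_\omega K_t(\omega;\{\|x\|>a\})\) tends to zero for each \(t\) and is bounded on \([0,T]\) for some \(a\), so dominated convergence applies along arbitrary sequences \(\omega_k\in\Omega\) and \(a_k\to\infty\).
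\end{remark}

\begin{example}
Theorem \ref{theo:main} goes beyond (a)--(d). Take \(d=1\), \(A_t=t\), \(K=0\), \(c=1\) and \(b=X^*-X_-^3\). Condition \ref{cond:basic} holds, and \(V(x)=1+x^2\) satisfies \(\cL V\le2V^*\). The cubic term violates (b) and (d). For an arbitrary Lyapunov function \(V\), pick \(x\) with \(V'(x)>0\) and consider the path which equals \(k\in\mathbb N\) on \([0,1)\) and \(x\) afterwards. At each time \(t>1\) we have \(\cL V\to\infty\) as \(k\to\infty\), while \(V(X_{t-})=V(x)\). Thus (a) and (c) fail too.
\end{example}

\section{Proof of Theorems \ref{theo:main} and \ref{theo:C}}\label{sec:proof}

We construct step processes in Section \ref{sec:approx}, prove their tightness in Section \ref{sec:tight} and identify the limit in Section \ref{sec:limit}. In these sections Conditions \ref{cond:basic} and \ref{cond:Ly} are in force. Theorem \ref{theo:C} is deduced in Section \ref{sec:cases}.

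We localize with the stopping times
\[
\tau_m\triangleq\inf\{t\ge0\colon\|X_{t-}\|\ge m\text{ or }\|X_t\|\ge m\},
\]
which increase to infinity. Note that \(0<t\le T\wedge\tau_m(\omega)\) implies \((t,\omega)\in\Theta_{m\vee T}\). For \(\xi\in\R^d\) let \(e_\xi(x)\triangleq e^{i\langle\xi,x\rangle}\) and
\[
M^\xi\triangleq e_\xi(X)-\int_0^\cdot\cL e_\xi(s)\,dA_s .
\]
Complex functions are always handled through their real and imaginary parts. By Condition \ref{cond:basic}(i), \(\cL e_\xi\) is bounded on every \(\Theta_m\). We use the following textbook facts.
\begin{enumerate}
\item[(F1)] If all \(M^\xi\) are local martingales, then \(X\) is a semimartingale with local characteristics \((b,c,K;A)\); see \cite[Theorem II.2.42]{JS}.
\item[(F2)] \emph{Aldous' criterion} \cite{A}, \cite[Theorem VI.4.5]{JS}: A sequence \((P^n)\) of laws on \(\Omega\) is tight if, for every \(T\), we have \(\lim_m\limsup_nP^n(\tau_m\le T)=0\) and
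\[
P^n(\|X_{\sigma'_n}-X_{\sigma_n}\|>\varepsilon)\to0
\]
for all \(\varepsilon>0\), all constants \(\theta_n\to0\) and all stopping times \(\sigma_n\le\sigma'_n\le(\sigma_n+\theta_n)\wedge T\).
\item[(F3)] If \(\omega_k\to\alpha\) in \(\Omega\), then the \(\omega_k\) are uniformly bounded on compact intervals, and \(\omega_k(t)\) and \(\omega_k(t-)\) tend to \(\alpha(t)\) whenever \(\Delta\alpha(t)=0\). For any law \(P\) on \(\Omega\), the set \(\{t\colon P(\Delta X_t\ne0)>0\}\) is countable, and for all but countably many \(m\) the maps \(\tau_m\) and \(\omega\mapsto\omega(\cdot\wedge\tau_m(\omega))\) are \(P\)-a.s.\ continuous. See \cite[Sections VI.1--VI.3, in particular VI.2.11 and VI.2.12, and the proof of IX.1.17]{JS}.
\end{enumerate}

\subsection{Approximation by Step Processes}\label{sec:approx}

For \(n\in\mathbb N\), let \(G^n_t\) assign the mass \(2^{-d}n^3\) to each of the points
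\[
n^{-3}\,b^{1/n}_t+n^{-3/2}\big(\widetilde c^{\,1/n}_t\big)^{1/2}u,\qquad u\in\{-1,1\}^d,
\]
counted with multiplicity. Here \(b^{1/n}\) and \(\widetilde c^{\,1/n}\) are \(b^a\) and \(\widetilde c^{\,a}\) at \(a=1/n\). Averaging over \(u\) gives
\begin{equation}\label{eq:mom}
\int x\,G^n(dx)=b^{1/n},\qquad
\int xx^\top G^n(dx)=\widetilde c^{\,1/n}+n^{-3}\,b^{1/n}(b^{1/n})^\top.
\end{equation}
We define a predictable kernel by
\[
K^n(dx)\triangleq\1_{\Theta_n}\big(G^n(dx)+\1\{\|x\|>1/n\}K(dx)\big).
\]

\begin{lemma}\label{lem:step}
There is a law \(P^n\) on \(\Omega\) under which \(X_0\) has law \(\eta\), the path \(X\) is a.s.\ piecewise constant with finitely many jumps in bounded intervals, and
\begin{equation}\label{eq:comp}
E^n\Big[\sum_{0<s\le T}W_s(\Delta X_s)\Big]=E^n\Big[\int_0^T\!\!\int W_s(x)K^n_s(dx)\,dA_s\Big]
\end{equation}
for all \(T>0\) and all predictable functions \(W\) which are bounded from below and satisfy \(W(0)=0\).
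\end{lemma}

\begin{proof}
By Condition \ref{cond:basic}(i), the total mass of \(K^n\) is at most a constant \(\lambda>0\). Turn \(K^n/\lambda\) into a probability kernel by adding mass at the origin. This kernel is the image of Lebesgue measure on \([0,1]\) under a predictable function \(u\mapsto z_s(\omega,u)\); see \cite[Lemma 3.22]{K}. Let \(N\) be a Poisson random measure on \((0,\infty)\times[0,1]\) with intensity \(\lambda\,dA_s\,du\), and let \(Y_0\) be independent of \(N\) with law \(\eta\). The atoms of \(N\) occur at distinct times which do not accumulate, and \(z_s(\omega,u)\) depends on \(\omega\) only through its restriction to \([0,s)\). Thus
\[
Y_t=Y_0+\int_{(0,t]\times[0,1]}z_s(Y,u)\,N(ds,du)
\]
defines \(Y\) recursively from one atom to the next. Let \(P^n\) be the law of \(Y\). Then \eqref{eq:comp} is the compensation formula for \(N\) with the predictable integrand \(W_s(Y;z_s(Y,u))\).
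\end{proof}

\begin{lemma}\label{lem:gen}
Let \(m>0\), \(a\in(0,\infty]\), and let \(f\in C^2(\R^d)\) be bounded from below. For all large \(n\) we have on \(\Theta_m\)
\[
K^n(\{\|x\|>a\})=K(\{\|x\|>a\}),\qquad
\int_{\|x\|\le a}Df(x)K^n(dx)=\cL_af+R^n,
\]
where \(\sup_{\Theta_m}|R^n|\to0\).
\end{lemma}

\begin{proof}
We argue on \(\Theta_m\), for large \(n\), with constants \(C\) independent of \((n,t,\omega)\). We have
\[
\big\|h(x)-x\1\{\|x\|\le1/n\}\big\|=\|h(x)\|\1\{\|x\|>1/n\}\le Cn\,(1\wedge\|x\|^2).
\]
Condition \ref{cond:basic}(i) therefore gives \(\|b^{1/n}\|\le Cn\), and it also gives \(\|\widetilde c^{\,1/n}\|\le C\). So \(G^n\) is carried by the ball of radius \(Cn^{-3/2}\le1/n<a\). This proves the first identity and, by \eqref{eq:L}, the second one with
\[
R^n\triangleq\int Df(x)G^n(dx)-\cL_{1/n}f .
\]
As \(\nabla^2f\) is uniformly continuous on bounded sets, there are constants \(w_n\to0\) with
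\[
\big|Df(x)-\langle\nabla f,x\rangle-\tfrac12\langle x,\nabla^2f\,x\rangle\big|\le w_n\|x\|^2,\qquad\|x\|\le1/n.
\]
By \eqref{eq:mom} and \eqref{eq:La}, both \(\int Df\,dG^n\) and \(\cL_{1/n}f\) are therefore within \(C(w_n+1/n)\) of \(\langle\nabla f,b^{1/n}\rangle+\frac12\tr(\widetilde c^{\,1/n}\,\nabla^2f)\).
\end{proof}

It follows that \(M^\xi\) is almost a martingale. More precisely, for fixed \(\xi\), \(T\) and \(m\) there are constants \(\varepsilon_n\to0\) such that
\begin{equation}\label{eq:mart}
\big|E^n\big[Z\,(M^\xi_{\sigma'}-M^\xi_\sigma)\big]\big|\le\varepsilon_n
\end{equation}
for all stopping times \(\sigma\le\sigma'\le T\wedge\tau_m\) and all \(\cF_\sigma\)-measurable \(Z\) with \(|Z|\le1\). To see this, take \(W_s(x)=Z\1\{\sigma<s\le\sigma'\}D_se_\xi(x)\) in \eqref{eq:comp}. The sum on the left telescopes to \(Z(e_\xi(X_{\sigma'})-e_\xi(X_\sigma))\), and Lemma \ref{lem:gen} with \(a=\infty\) applies on the right.

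\subsection{Tightness of the Approximations}\label{sec:tight}

\subsubsection{Non-Explosion}

For positive numbers \(y_0,\dots,y_k\) with running maxima \(\bar y_j\triangleq\max(y_0,\dots,y_j)\) we have
\begin{equation}\label{eq:path}
\log\frac{\bar y_k}{y_0}\le1+\sum_{j=1}^k\frac{y_j-y_{j-1}}{\bar y_{j-1}}.
\end{equation}
Indeed, the inequality
\[
\log\frac{\bar y_j}{\bar y_{j-1}}+\frac{y_j}{\bar y_j}-\frac{y_{j-1}}{\bar y_{j-1}}\le\frac{y_j-y_{j-1}}{\bar y_{j-1}}
\]
is an equality if \(y_j\le\bar y_{j-1}\), and otherwise it reads \(\log u+1\le u\) with \(u=y_j/\bar y_{j-1}\). Summing over \(j\) and dropping the term \(y_k/\bar y_k\) gives \eqref{eq:path}.

\begin{lemma}\label{lem:nonexp}
For every \(T>0\) we have \(\lim_{m\to\infty}\limsup_{n\to\infty}P^n(\tau_m\le T)=0\).
\end{lemma}

\begin{proof}
Fix \(\varepsilon>0\) and take \(a\), \(V\), \(\gamma\) from Condition \ref{cond:Ly}. Let \(m\ge T\) be so large that \(v_m\triangleq\inf_{\|x\|\ge m}V(x)>1\), and let \(\rho\) be the time of the first jump of norm greater than \(a\). By \eqref{eq:comp} and Lemma \ref{lem:gen}, for large \(n\),
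\[
P^n(\rho\le T\wedge\tau_m)\le E^n\Big[\int_0^{T\wedge\tau_m}K_s(\{\|x\|>a\})\,dA_s\Big]\le\varepsilon .
\]
Next, set
\[
W_s(x)\triangleq\1\{s\le\tau_m\wedge\rho,\ \|x\|\le a\}\,\frac{D_sV(x)}{V^*_s},\qquad
S\triangleq1+\sum_{0<s\le T}W_s(\Delta X_s).
\]
Since \(W\ge-1\), we may use \eqref{eq:comp} again. With Lemma \ref{lem:gen} and \(\inf V>0\) it yields, as \(n\to\infty\),
\[
E^n[S]=1+E^n\Big[\int_0^{T\wedge\tau_m\wedge\rho}\frac{\cL_aV(s)+R^n_s}{V^*_s}\,dA_s\Big]\le1+\int_0^T\gamma\,dA+o(1).
\]
On a step path, let \(y_0=V(X_0)\), and let \(y_1,\dots,y_k\) be the values of \(V(X_s)\) at the successive jump times \(s\) of \(X\) with \(s\le T\wedge\tau_m\) and \(s<\rho\). The right-hand side of \eqref{eq:path} is then \(S\). Hence \(S\ge0\). If moreover \(\tau_m\le T\), \(\tau_m<\rho\) and \(V(X_0)\le\sqrt{v_m}\), then \(\bar y_k\ge v_m\), and so \(S\ge\frac12\log v_m\). By Markov's inequality,
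\[
\limsup_{n\to\infty}P^n(\tau_m\le T)\le\varepsilon+\eta\big(V>\sqrt{v_m}\big)+\frac{2}{\log v_m}\Big(1+\int_0^T\gamma\,dA\Big).
\]
Let \(m\to\infty\), so that \(v_m\to\infty\), and then let \(\varepsilon\to0\).
\end{proof}

\subsubsection{Aldous' Criterion}

Let \(\theta_n\), \(\sigma_n\), \(\sigma'_n\) be as in (F2). Fix \(m\) and put \(U_n\triangleq X_{\sigma'_n\wedge\tau_m}-X_{\sigma_n\wedge\tau_m}\). We apply \eqref{eq:mart} to these two stopped times with \(Z=e_{-\xi}(X_{\sigma_n\wedge\tau_m})\) and obtain, for each \(\xi\),
\[
\big|E^n[e_\xi(U_n)]-1\big|\le\varepsilon_n+\sup_{\Theta_{m\vee T}}|\cL e_\xi|\ \sup_{t\le T}(A_{t+\theta_n}-A_t)\to0 .
\]
By L\'evy's continuity theorem, the law of \(U_n\) under \(P^n\) converges to \(\delta_0\). Thus, for every \(\varepsilon>0\),
\[
\limsup_{n\to\infty}P^n(\|X_{\sigma'_n}-X_{\sigma_n}\|>\varepsilon)\le\limsup_{n\to\infty}P^n(\tau_m\le T).
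\]
Letting \(m\to\infty\), we see from Lemma \ref{lem:nonexp} and (F2) that \((P^n)\) is tight.

\subsection{The Limiting Martingale Problem}\label{sec:limit}

The next lemma is the only place where Condition \ref{cond:basic}(ii) enters.

\begin{lemma}\label{lem:cont}
For each \(\xi\), the map \((t,\omega)\mapsto\int_0^t\cL e_\xi(\omega;s)\,dA_s\) is continuous on \(\R_+\times\Omega\).
\end{lemma}

\begin{proof}
We have \(\cL e_\xi=e_\xi(X_-)\psi\), where
\begin{align*}
\psi&\triangleq i\langle\xi,b\rangle-\tfrac12\langle\xi,\widetilde c\,\xi\rangle+\int r(x)K(dx),\\
r(x)&\triangleq e_\xi(x)-1-i\langle\xi,h(x)\rangle+\tfrac12\langle\xi,h(x)\rangle^2.
\end{align*}
Let \((t_k,\omega_k)\to(t,\alpha)\) and \(T>\sup_kt_k\). By (F3), a single \(\Theta_m\) contains \([0,T]\times\{\alpha,\omega_1,\omega_2,\dots\}\). Consider the statement
\begin{equation}\label{eq:weak}
\int_0^Tu(s)H_s(\omega_k)\,dA_s\to\int_0^Tu(s)H_s(\alpha)\,dA_s .
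\end{equation}
First let \(u\) be the indicator of an interval. By Condition \ref{cond:basic} and dominated convergence, \eqref{eq:weak} holds for \(H=b\), \(\widetilde c\) and \(\int g\,dK\) with \(g\in C_1(\R^d)\). It extends to \(g\in C_2(\R^d)\) by the convergence determining property, applied to the measures \(\int_0^Tu(s)K_s(\omega_k;\cdot)\,dA_s\). The function \(r\) is bounded, continuous and \(O(\|x\|^3)\) at the origin. So, for any \(\delta>0\), its real and imaginary parts differ from elements of \(C_2(\R^d)\) by at most \(\delta(1\wedge\|x\|^2)\). With Condition \ref{cond:basic}(i), this gives \eqref{eq:weak} for \(H=\psi\).

Since \(\psi\) is bounded on \(\Theta_m\) and step functions are dense in \(L^1\triangleq L^1([0,T],dA)\), \eqref{eq:weak} holds for \(H=\psi\) and all \(u\in L^1\). Choose \(u(s)=e_\xi(\alpha(s-))\1\{s\le t\}\). By (F3), and because \(dA\) has no atoms, the functions \(u_k(s)=e_\xi(\omega_k(s-))\1\{s\le t_k\}\) tend to \(u\) in \(L^1\). We may therefore replace \(u\) by \(u_k\) on the left of \eqref{eq:weak}, which is the claim.
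\end{proof}

By tightness, \(P^n\) converges weakly along a subsequence to some \(P\). The map \(X_0\) is continuous, so it has law \(\eta\) under \(P\). Let \(J\triangleq\{t\colon P(\Delta X_t\ne0)>0\}\), fix \(\xi\), take \(m\) outside the exceptional set in (F3), and put \(M\triangleq M^\xi_{\cdot\wedge\tau_m}\). This process is right-continuous and uniformly bounded on compact time intervals. By (F3) and Lemma \ref{lem:cont}, \(M_t\) is a \(P\)-a.s.\ continuous function on \(\Omega\) for each \(t\notin J\).

Let \(s_1\le\dots\le s_l\le s<t\) lie outside \(J\), and let \(Z=\varphi(X_{s_1},\dots,X_{s_l})\) with \(\varphi\) continuous and \(|\varphi|\le1\). The continuous mapping theorem and \eqref{eq:mart} give, along the subsequence,
\[
E^P[Z(M_t-M_s)]=\lim_nE^n[Z(M_t-M_s)]=0 .
\]
By a monotone class argument, the left-hand side vanishes for all bounded \(Z\) which are measurable for \(\sigma(X_q,\,q\in[0,s]\setminus J)\). This \(\sigma\)-field contains \(\cF_{s_0}\) for every \(s_0<s\). Given \(s_0<t_0\), we let \(s\downarrow s_0\) and \(t\downarrow t_0\) outside \(J\) and find that \(M\) is a \(P\)-martingale. As \(m\) can be taken arbitrarily large, each \(M^\xi\) is a local \(P\)-martingale. By (F1), \(P\) is a solution. This proves Theorem \ref{theo:main}. \qed

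\subsection{The Four Growth Conditions}\label{sec:cases}

To prove Theorem \ref{theo:C} we verify Condition \ref{cond:Ly}. Its first requirement holds in cases (a) and (b) for all large finite \(a\), by \eqref{eq:big}. In cases (c) and (d) we take \(a=\infty\).

In cases (a) and (c), the second requirement follows from \(V(X_-)\le V^*\). In the other two cases let \(V(x)\triangleq1+\|x\|^2\), so that \(V^*=1+(X^*)^2\). In case (b), \eqref{eq:La} gives a.e.
\[
\cL_aV=2\langle X_-,b^a\rangle+\|\widetilde c^{\,a}\|\le\|X_-\|^2+\|b^a\|^2+\|\widetilde c^{\,a}\|\le(1+\gamma_a)V^*.
\]
In case (d), \eqref{eq:L} and \(\|x\|^2\le2\|h(x)\|^2+2\|h'(x)\|^2\) give a.e.
\begin{align*}
\cL V&=2\langle X_-,b\rangle+\|c\|+\int\big(\|x\|^2+2\langle X_-,h'(x)\rangle\big)K(dx)\\
&\le\|X_-\|^2+2\Big(\|b\|^2+\|\widetilde c\|+\int\|h'\|^2dK\Big)+2\|X_-\|\int\|h'\|\,dK
\le(1+4\gamma)V^*.
\end{align*}
Thus Theorem \ref{theo:main} applies in all four cases. \qed

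\end{document}
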